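\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref,cleveref}
\usepackage{fullpage}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\oS}{\overline{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\bw}{\mathrm{bw}}

\title{On Expansion of Random Regular Graphs:\\ Improved Lower Bounds via Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop an interpolation method for the expansion (isoperimetric number) and the bisection width of random regular graphs, two problems that lack the convexity on which interpolation usually relies. For degrees $3,4,5,6,7,8$, we prove that with high probability the expansion exceeds $0.224$, $0.520$, $0.820$, $1.162$, $1.499$, $1.864$ respectively. Each bound is within $2\%$ of the value predicted by statistical physics. For large degree $\Delta$, we show that the expansion is $\Delta/2-(P_*+o(1))\sqrt{\Delta}$, where $P_*$ is the Parisi constant.
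\end{abstract}

\section{Introduction}

Given a graph $G=(V,E)$ on $n$ vertices and $S\subseteq V$, let $\cut(S)$ count the edges between $S$ and $\oS=V\setminus S$. The \emph{expansion} of $G$ is $\iota(G):=\min_{0<|S|\le n/2}\cut(S)/|S|$. For even $n$, the \emph{bisection width} is $\bw(G):=\min_{|S|=n/2}\cut(S)$, so that $\iota(G)\le 2\bw(G)/n$.

Bollob\'as~\cite{Bol88} used a union bound to show that a random $\Delta$-regular graph from the pairing model $\cP(n,\Delta)$ is an expander asymptotically almost surely (a.a.s.) whenever $\Delta\ge3$. Kostochka and Melnikov~\cite{KM92} obtained the bound $0.202$ for $\Delta=3$, and Amit and Linial~\cite{AL06} gained a little in every degree. Lampis~\cite{Lam12} restricted the union bound to locally optimal sets, an argument later formalized by Daneshgar and Shojaedin (see the account in~\cite{Man26}). Most recently, Manurangsi~\cite{Man26} added a random tie-breaking rule and reached $0.4894$, $1.1205$ and $1.8130$ for $\Delta=4,6,8$. He also raised the problem of improving the cubic case.

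\paragraph{Our Contributions.}
We improve these three bounds and treat the odd degrees as well.

\begin{theorem}\label{thm:main}
Let
\[
\nu_3=0.224,\quad \nu_4=0.520,\quad \nu_5=0.820,\quad \nu_6=1.162,\quad \nu_7=1.499,\quad \nu_8=1.864 .
\]
For $3\le\Delta\le8$, a graph $G\sim\cP(n,\Delta)$ satisfies $\iota(G)>\nu_\Delta$ a.a.s.
\end{theorem}

In particular, a random cubic graph has bisection width above $0.112n$ a.a.s., which improves the bound $0.103295n$ of Lichev and Mitsche~\cite{LM23}. \Cref{tab:compare} compares our bounds with earlier ones and with the non-rigorous cavity prediction for $2\bw(G)/n$. For $\Delta=3,4,6,8$, \Cref{thm:main} closes more than $80\%$ of the gap between the previous expansion bound and that prediction. The numbers come from a criterion that is valid in every degree (\Cref{lem:criterion}).

\begin{table}[h!]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
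\textbf{Degree $\Delta$} & \textbf{Earlier bound} & \textbf{Our bound} & \textbf{Prediction}\\
\hline
3 & 0.202 \cite{KM92} & 0.224 & 0.2277\\
4 & 0.4894 \cite{Man26} & 0.520 & 0.5271\\
5 & 0.730 \cite{Bol88} & 0.820 & 0.8248\\
6 & 1.1205 \cite{Man26} & 1.162 & 1.1708\\
7 & 1.373 \cite{Bol88} & 1.499 & 1.5043\\
8 & 1.8130 \cite{Man26} & 1.864 & 1.8732\\
\hline
\end{tabular}
\caption{Lower bounds on the expansion. For $\Delta=5,7$ we list the bound of Bollob\'as, which local improvement~\cite{Lam12} raises somewhat. The last column is $\Delta/2+e_{\rm 1RSB}$, where $e_{\rm 1RSB}$ is the one-step replica symmetry breaking energy in \cite[Table 1]{ZB10}.}
\label{tab:compare}
\end{table}

For large degrees, the bound of Bollob\'as is $\Delta/2-\sqrt{\Delta\ln2}$, where $\sqrt{\ln 2}\approx0.8326$. A short separate argument, combined with a theorem of Dembo, Montanari and Sen~\cite{DMS17}, gives the optimal constant. It is the Parisi constant $P_*\approx0.7632$.

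\begin{theorem}\label{thm:large}
Let $G$ be a uniformly random simple $\Delta$-regular graph on an even number $n$ of vertices. If $\Delta\ge63$, then $\iota(G)=2\bw(G)/n$ a.a.s. Moreover, for every $\eps>0$ and all sufficiently large fixed $\Delta$, a.a.s.
\[
\big|\iota(G)-\big(\Delta/2-P_*\sqrt\Delta\big)\big|\le\eps\sqrt\Delta .
\]
\end{theorem}

\paragraph{Overview of Techniques.}
A union bound loses because a graph with one sparse cut has many sparse cuts nearby, and tie-breaking removes only part of this overcounting. We instead bound an exponential moment of the \emph{minimum} cut. We replace the edges, one at a time, by independent labels $+,0,-$ on the half-edges, where a nonzero label charges one unit if its vertex has the opposite sign. Once all edges are replaced, the vertices decouple.

This is the interpolation method of Guerra~\cite{Gue03}, adapted to sparse graphs in \cite{FL03,PT04,BGT13}. The three labels are those of M\'ezard and Parisi~\cite{MP03}, and Coja-Oghlan, Loick, Mezei and Sorkin~\cite{CLMS22} used them to bound the maximum cut. For minimum cuts, the error made by one replacement has no fixed sign. We overcome this with two devices.
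\begin{itemize}
\item \emph{Maximizing over a Bias:} The error is governed by a quadratic form with one harmful direction, the imbalance between $+$ and $-$. We let the labels be biased and, at each step, use the bias that maximizes the moment. The first-order condition then removes the harmful direction (\Cref{lem:reverse}).
\item \emph{Probes:} An edge is costly when its ends are frozen to opposite signs \emph{simultaneously}, whereas a label sees one end only. So we need these two events not to be negatively correlated. We prove this by adding a few labels of random strength, called probes, and showing that the number of violated probes is concentrated (\Cref{lem:step}).
\end{itemize}
The idea of obtaining concentration at a maximizer of a perturbed free energy comes from Mourrat's work on non-convex spin glasses~\cite{Mou21}.

\paragraph{Other Related Work.}
Zdeborov\'a and Boettcher~\cite{ZB10} conjectured that $\bw(G)$ equals the number of edges minus the maximum cut, up to $o(n)$. The maximum cut and the maximum bisection have a common limiting density~\cite{AL26}. For the minimum bisection, convergence is open, and the failure of convexity is the recognized obstacle~\cite{Gam26}. Upper bounds on $\bw(G)$, and hence on $\iota(G)$, can be found in \cite{LM23,CFNS25}.

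\section{Preliminaries}

\subsection{Random Regular Graphs and Expansion}

The degree $\Delta\ge 3$ is fixed, and $n\to\infty$ with $N:=\Delta n$ even. Each vertex has $\Delta$ \emph{half-edges}, and $G\sim\cP(n,\Delta)$ is given by a uniform perfect matching of the $N$ half-edges. Since $G$ is simple with probability bounded away from zero~\cite{Wor99}, \Cref{thm:main} also holds for uniformly random simple graphs.

We identify a set $S$ with the vector $\sigma\in\{\pm1\}^n$ that equals $+1$ on $S$. For a half-edge $u$, we write $\sigma_u$ for the sign of its vertex.

Sets far from balanced are handled by the first moment calculation of~\cite{Bol88}. Let $h$ denote entropy with natural logarithms. For $r=\nu/\Delta$, put
\[
\varphi(\alpha):=\tfrac\Delta2\,h\big(\alpha-r\alpha,\ r\alpha,\ r\alpha,\ 1-\alpha-r\alpha\big)-(\Delta-1)\,h(\alpha,1-\alpha).
\]

\begin{lemma}\label{lem:small}
Suppose that $0<11\nu<5(\Delta-2)$ and $\varphi(3/8)<0$. Then a.a.s.\ $\cut(S)>\nu|S|$ whenever $0<|S|\le3n/8$.
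\end{lemma}

\begin{proof}
A set of size $j$ with $\cut(S)\le\nu j$ spans at least $bj$ edges, where $b=(\Delta-\nu)/2>1$. Exposing the partners of its half-edges one by one shows that, for $j\le n/4$, this has probability at most $2^{\Delta j}(2j/n)^{bj}$. So the expected number of such sets is at most $(C(j/n)^{b-1})^j$ for a constant $C$. The sum over $j\le\eps n$ is $o(1)$ if $\eps>0$ is small enough.

By Stirling's formula, the expected number of sets of size $\alpha n$ with $\cut(S)=cN$ is at most
\[
n^{O(1)}\exp\Big(n\big[\tfrac\Delta2h(\alpha-c,c,c,1-\alpha-c)-(\Delta-1)h(\alpha,1-\alpha)\big]\Big).
\]
The exponent increases with $c$ for $c\le\alpha(1-\alpha)$. It therefore suffices to show that $\varphi<0$ on $[\eps,3/8]$. For $0<\alpha\le3/8$,
\[
\varphi''(\alpha)=\frac{\Delta-1}{\alpha(1-\alpha)}-\frac{\Delta+\nu}{2\alpha(1-\alpha-r\alpha)}>0,
\]
because $(\Delta-1)\big(1-\frac{r\alpha}{1-\alpha}\big)\ge\Delta-1-\frac35\nu>\frac{\Delta+\nu}2$. As $\varphi(0)=0$ and $\varphi(3/8)<0$, convexity finishes the proof.
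\end{proof}

\subsection{A Reverse Cauchy--Schwarz Inequality}

Fix parameters $w\in(0,1)$ and $\kappa\in(0,2)$, and write $y:=\ln(1/w)$ and $\theta:=1-w$. On vectors $\mu=(\mu_+,\mu_0,\mu_-)$, with standard basis $e_+,e_0,e_-$, define the symmetric bilinear form
\[
W(\mu,\tilde\mu):=(\mu_++\mu_0+\mu_-)(\tilde\mu_++\tilde\mu_0+\tilde\mu_-)-\theta(\mu_+\tilde\mu_-+\mu_-\tilde\mu_+).
\]
It has signature $(2,1)$, and it takes values in $[w,1]$ on pairs of probability vectors. For $p\in[0,1]$, let $\pi(p)$ be the probability vector proportional to
\[
\big(p^2,\ \kappa p(1-p),\ (1-p)^2\big).
\]
When $0<p<1$, it is proportional to $(x,\kappa,1/x)$ with $x=p/(1-p)$.

\begin{lemma}\label{lem:reverse}
Let $\pi=\pi(p)$ and $\pi'=\frac{d\pi}{dp}(p)$. For a probability vector $\mu$, put
\[
D(p,\mu):=\frac{W(\mu,\pi')}{W(\mu,\pi)}-\frac{W(\pi,\pi')}{W(\pi,\pi)} .
\]
Suppose that $D(p,\mu)\le0$ if $p<1$, and that $D(p,\mu)\ge0$ if $p>0$. Then $W(\mu,\mu)W(\pi,\pi)\le W(\mu,\pi)^2$.
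\end{lemma}

\begin{proof}
If $p=1$, then $\pi=e_+$ and $\pi'=\kappa(e_+-e_0)$, so $D=-\kappa\theta\mu_-/W(\mu,\pi)$. Hence $\mu_-=0$, and both sides of the inequality equal $1$. The case $p=0$ is symmetric.

If $0<p<1$, then $D=0$. So $\zeta:=\mu-\frac{W(\mu,\pi)}{W(\pi,\pi)}\pi$ is $W$-orthogonal to $\pi$ and $\pi'$. These two vectors span the same plane as $(x,\kappa,1/x)$ and $(x,0,-1/x)$. With $a=x+\kappa+1/x$ and $b=x-1/x$, the latter pair has Gram matrix
\[
\begin{pmatrix}a^2-2\theta& ab\\ ab& b^2+2\theta\end{pmatrix}.
\]
Its determinant is $2\theta(a^2-b^2-2\theta)>0$, so $W$ is positive definite on this plane. By the signature, $W(\zeta,\zeta)\le0$, which is the claim.
\end{proof}

\section{Replacing Edges by Labels}

A \emph{labeling} $\ell$ gives each half-edge $u$ a label $\ell_u\in\{+,0,-\}$. A nonzero label is \emph{violated} by $\sigma$ if it differs from the sign $\sigma_u$. Let $\viol_\ell(\sigma)$ count the violated labels. We write $\ell\sim\pi$ when the labels are independent with law $\pi$. The goal of this section is the following comparison.

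\begin{theorem}\label{thm:compare}
Uniformly over all functions $f:\{\pm1\}^n\to\R\cup\{+\infty\}$ that are finite somewhere,
\[
\ln\E_{G\sim\cP(n,\Delta)}\big[w^{\min_\sigma(f+\cut)}\big]\le\max_{p\in[0,1]}\Big\{\ln\E_{\ell\sim\pi(p)}\big[w^{\min_\sigma(f+\viol_\ell)}\big]-\frac N2\ln W(\pi(p),\pi(p))\Big\}+o(n).
\]
\end{theorem}

\subsection{Hybrids and Probes}

Let $\delta:=1/\ln N$. We introduce two more labels, the \emph{probes} $\oplus$ and $\ominus$. A probe $\oplus$ at $u$ is violated if $\sigma_u=-1$, and a probe $\ominus$ is violated if $\sigma_u=+1$. Define a law $q=q(p)$ on the five labels by
\[
q_a=(1-5\delta)\pi_a(p)+\delta\quad(a\in\{+,0,-\}),\qquad q_\oplus=q_\ominus=\delta .
\]

For $0\le k\le N/2$, \emph{hybrid $k$} is generated as follows. List the half-edges in a uniformly random order $u_1,\dots,u_N$, and form the edges $u_1u_2,\dots,u_{2k-1}u_{2k}$. Give the other $N-2k$ half-edges independent labels with law $q$. Give each probe an independent \emph{strength}, uniform in $[0,1]$.

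Let $T_1$ be the number of labels $0$. Let $T_2(\sigma)$ and $T_3(\sigma)$ be the numbers of violated probes $\oplus$ and $\ominus$. For $s\in\R^3$, the cost of $\sigma$ in hybrid $k$ is
\begin{align*}
H(\sigma):={}&f(\sigma)+\#\{\text{cut edges}\}+\#\{\text{violated labels }+\text{ or }-\}\\
&+(\text{total strength of violated probes})+s_1T_1+s_2T_2(\sigma)+s_3T_3(\sigma).
\end{align*}
With $\pi=\pi(p)$, define
\[
Z_k(p,s):=\E\big[w^{\min H}\big],\qquad
\Psi_k(p,s):=\ln Z_k(p,s)-\Big(\frac N2-k\Big)\ln W(\pi,\pi)-N^{3/2}\|s\|_2^2 .
\]
We have
\begin{equation}\label{eq:lip}
|\ln Z_k(p,s)-\ln Z_k(p,0)|\le yN\|s\|_2 .
\end{equation}
Thus $F_k:=\max_{p\in[0,1],\,s\in\R^3}\Psi_k(p,s)$ is attained, and every maximizer has $\|s\|_2\le yN^{-1/2}$.

\subsection{Replacing One Edge}

\begin{lemma}\label{lem:step}
Fix $\eps>0$. Uniformly over $f$ and over $k$ with $N-2k\ge\eps N$, we have $F_{k+1}\le F_k+o(1)$.
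\end{lemma}

\begin{proof}
Put $g=N-2k$, $u=u_{2k+1}$ and $v=u_{2k+2}$. We couple hybrids $k$ and $k+1$ so that they differ only at $u$ and $v$. These two half-edges carry labels in hybrid $k$ and form an edge in hybrid $k+1$. If $\|s\|_2\le1$, the two costs differ by at most $4$, so $|\Psi_{k+1}-\Psi_k|\le5y$.

From now on, let $(p,s)$ be a maximizer of $\Psi_{k+1}$, and write $Z_k=Z_k(p,s)$ and $\pi=\pi(p)$. Then
\begin{equation}\label{eq:nearmax}
\Psi_k(\tilde p,\tilde s)\le\Psi_k(p,s)+10y\qquad\text{for all }\tilde p\in[0,1]\text{ and }\|\tilde s\|_2\le1 .
\end{equation}
Let $\bP^*$ be the law of hybrid $k$ reweighted by $w^{\min H}/Z_k$, and let $\sigma^*$ be the lexicographically first minimizer of $H$. Violations below refer to $\sigma^*$. All error terms are uniform in $f$ and $k$.

\paragraph{Step 1: Two half-edges are nearly independent.}
Let $\xi=\pm N^{-3/4}$, and let $\tilde s$ be $s$ with $\xi$ added to its $i$-th coordinate. Evaluating the cost with parameter $\tilde s$ at $\sigma^*$ and using \eqref{eq:nearmax}, we get
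\[
\E^*\big[w^{\xi T_i}\big]\le\frac{Z_k(p,\tilde s)}{Z_k(p,s)}\le\exp\big(10y+1+2N^{3/2}s_i\xi\big).
\]
Together, the two signs of $\xi$ give $\E^*\cosh\big(N^{-3/4}(yT_i+2N^{3/2}s_i)\big)\le e^{10y+1}$. Hence $T_i$ has variance $O(N^{3/2})$ under $\bP^*$.

The weight $w^{\min H}$ and the vector $\sigma^*$ depend only on the edges, labels and strengths. Given these, $(u,v)$ is a uniform ordered pair of distinct labeled half-edges. Let $\mathcal A$ be any property of a labeled half-edge that is determined by its label and its sign in $\sigma^*$. Let $\mathcal B$ be one of the three properties counted by $T_1,T_2,T_3$. Since $g\ge\eps N$, the variance bound and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:indep}
\bP^*(\mathcal A_u\cap\mathcal B_v)=\bP^*(\mathcal A_u)\,\bP^*(\mathcal B_v)+O(N^{-1/4}).
\end{equation}

\paragraph{Step 2: The cost of an edge.}
Let $H^\circ$ be $H$ without the contributions of the labels at $u$ and $v$. Put $Z^\circ=\E[w^{\min H^\circ}]$, and let $\E^\circ$ denote expectation reweighted by $w^{\min H^\circ}/Z^\circ$. The ratio $R:=Z^\circ/Z_k$ lies in $[w^4,w^{-4}]$. Define
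\[
\gamma_u^\pm:=\min\Big\{1,\ \min_{\sigma:\,\sigma_u=\mp1}H^\circ(\sigma)-\min H^\circ\Big\},\qquad X_u^\pm:=\frac{1-w^{\gamma_u^\pm}}\theta\in[0,1],
\]
and likewise for $v$. Thus $X_u^\pm$ measures how firmly $u$ is frozen to $\pm1$. At most one of $X_u^+$ and $X_u^-$ is nonzero. So
\[
\mu_\pm:=\E^\circ X_u^\pm=\E^\circ X_v^\pm,\qquad\mu_0:=1-\mu_+-\mu_-
\]
defines a probability vector.

Every $\sigma$ has $\sigma_u=-1$, or has $\sigma_v=+1$, or cuts the edge $uv$. Adding this edge to $H^\circ$ therefore raises the minimum by at least $\min\{\gamma_u^+,\gamma_v^-\}$. In the same way, it raises the minimum by at least $\min\{\gamma_u^-,\gamma_v^+\}$. At most one of these two numbers is nonzero, and $\min\{X,X'\}\ge XX'$ on $[0,1]^2$. By the symmetry between $u$ and $v$,
\begin{equation}\label{eq:edge}
Z_{k+1}/Z^\circ\le1-2\theta\,\E^\circ[X_u^+X_v^-].
\end{equation}

\paragraph{Step 3: The costs of labels and probes.}
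A label $\mp$ at $u$ raises $\min H^\circ$ by exactly $\gamma_u^\pm$, and a label $0$ raises it by $s_1=O(N^{-1/2})$. Hence, for $a\in\{+,0,-\}$,
\begin{equation}\label{eq:a}
\bP^*(\ell_u=a,\ \ell_v=0)=R\,q_aq_0\big(W(\mu,e_a)+O(N^{-1/2})\big).
\end{equation}

Let $V_u^+$ be the event that $u$ carries a violated $\ominus$, and $V_u^-$ the event that it carries a violated $\oplus$. The \emph{price} of a probe is its strength plus $s_2$ or $s_3$, as appropriate. Its law is within $O(N^{-1/2})$ of the uniform law on $(0,1)$ in total variation.

Suppose that $\ell_v=0$ and that $u$ carries $\ominus$ with price $t\in(0,1)$. If $t<\gamma_u^+$, the probe is violated and raises the minimum by $t$. If $t>\gamma_u^+$, it is not violated. Since $\int_0^{\gamma_u^\pm}w^t\,dt=\theta X_u^\pm/y$, this and the symmetric statement for $\oplus$ give
\begin{equation}\label{eq:b}
\bP^*(V_u^\pm,\ \ell_v=0)=R\,\delta q_0\big(\theta\mu_\pm/y+O(N^{-1/2})\big).
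\end{equation}

Now suppose that $V_u^+$ and $V_v^-$ both occur, with prices $t,t'\in(0,1)$. Then $\min H=H^\circ(\sigma^*)+t+t'$. Every $\sigma$ satisfies $H(\sigma)\le H^\circ(\sigma)+t+t'$, so $\sigma^*$ also minimizes $H^\circ$. If $\sigma_u=-1$, then $H(\sigma)\le H^\circ(\sigma)+t'$, and so $H^\circ(\sigma)\ge\min H^\circ+t$. Thus $t\le\gamma_u^+$, and similarly $t'\le\gamma_v^-$. Integrating $w^{t+t'}$ over this rectangle gives
\begin{equation}\label{eq:c}
\bP^*(V_u^+\cap V_v^-)\le R\,\delta^2\big(\theta^2\,\E^\circ[X_u^+X_v^-]/y^2+O(N^{-1/2})\big).
\end{equation}

We combine these estimates with \eqref{eq:indep}. Every $q_a$ is at least $\delta$, and $N^{-1/4}$ is smaller than any power of $\delta$. The case $a=0$ of \eqref{eq:a} gives $\bP^*(\ell_v=0)=\sqrt R\,q_0(1+o(1))$. Then \eqref{eq:a} and \eqref{eq:b} give
\begin{equation}\label{eq:marg}
\bP^*(\ell_u=a)=\sqrt R\,q_a\big(W(\mu,e_a)+o(1)\big),\qquad
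\bP^*(V_u^\pm)=\sqrt R\,\delta\big(\theta\mu_\pm/y+o(1)\big).
\end{equation}
Applying \eqref{eq:indep} to the left side of \eqref{eq:c}, we obtain the correlation inequality
\begin{equation}\label{eq:corr}
\E^\circ[X_u^+X_v^-]\ge\mu_+\mu_--o(1).
\end{equation}
The $\bP^*$-probability that $u$ carries a probe is $O(\delta)$. Summing \eqref{eq:marg} over $a$ therefore gives $\sqrt R\,W(\mu,\pi)=1+o(1)$. With \eqref{eq:edge} and \eqref{eq:corr}, this yields
\begin{equation}\label{eq:ratio}
\frac{Z_{k+1}}{Z_k}\le R\big(1-2\theta\mu_+\mu_-\big)+o(1)=\frac{W(\mu,\mu)}{W(\mu,\pi)^2}+o(1).
\end{equation}

\paragraph{Step 4: Optimality of the bias.}
Let $\xi=\pm\delta^3$ be such that $\tilde p=p+\xi$ lies in $[0,1]$. The ratio $Z_k(\tilde p,s)/Z_k(p,s)$ is the $\bP^*$-expectation of the likelihood ratio of the $g$ labels. By Jensen's inequality and \eqref{eq:marg},
\[
\frac1g\ln\frac{Z_k(\tilde p,s)}{Z_k(p,s)}\ge\sum_{a\in\{+,0,-\}}\bP^*(\ell_u=a)\ln\frac{q_a(\tilde p)}{q_a(p)}=\xi\,\frac{W(\mu,\pi')}{W(\mu,\pi)}+o(|\xi|).
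\]
Here we used $q_a(p)\ln\frac{q_a(\tilde p)}{q_a(p)}=\xi\pi_a'+o(|\xi|)$, which holds because $q_a\ge\delta$. On the other hand, \eqref{eq:nearmax} bounds the left side from above by
\[
\frac{10y}g+\frac12\ln\frac{W(\pi(\tilde p),\pi(\tilde p))}{W(\pi,\pi)}=\xi\,\frac{W(\pi,\pi')}{W(\pi,\pi)}+o(|\xi|).
\]
Hence $\xi D(p,\mu)\le o(|\xi|)$.

It follows that, for any choice of $f$ and $k$ as $n\to\infty$, every limit point of $(p,\mu)$ satisfies the hypothesis of \Cref{lem:reverse}. By compactness, $W(\mu,\mu)W(\pi,\pi)\le W(\mu,\pi)^2+o(1)$. Together with \eqref{eq:ratio}, this gives
\[
F_{k+1}-F_k\le\Psi_{k+1}(p,s)-\Psi_k(p,s)=\ln\Big(\frac{Z_{k+1}}{Z_k}\,W(\pi,\pi)\Big)\le o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \Cref{thm:compare}]
Fix $\eps>0$ and let $k=\lceil(1-\eps)N/2\rceil$. \Cref{lem:step} gives $F_k\le F_0+o(N)$.

Pairing the remaining half-edges of hybrid $k$ in order produces $G\sim\cP(n,\Delta)$. When $s=0$, we have $H\le f+\cut+\eps N$. Since $W(\pi,\pi)\le1$,
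\[
F_k\ge\ln\E_G\big[w^{\min(f+\cut)}\big]-y\eps N .
\]

To generate hybrid $0$, draw $\ell\sim\pi(p)$ and then, independently with probability $5\delta$ at each half-edge, replace the label by a uniform one of the five. When $s=0$, each replacement lowers the minimum cost by at most $1$. Hence
\[
Z_0(p,0)\le(1+5\delta/w)^N\,\E_{\ell\sim\pi(p)}\big[w^{\min(f+\viol_\ell)}\big].
\]
By \eqref{eq:lip}, $F_0$ is therefore at most the maximum in the theorem plus $o(N)$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Improved Bounds for Expansion: Proof of \Cref{thm:main}}

\subsection{Nearly Balanced Sets}

Fix $\nu>0$ and $\beta\in[0,1)$. For $x,\lambda\ge1$, define
\begin{align*}
A(x,\lambda)&:=\sum_{i+j+l=\Delta}\frac{\Delta!}{i!\,j!\,l!}\;x^{i-j}\kappa^l\max\{\lambda^{-1}w^j,\ \lambda w^i\},\\
B(x)&:=(x+\kappa+1/x)^2-2\theta,\\
\Phi(x,\lambda)&:=\ln A(x,\lambda)-\frac\Delta2\ln B(x)+\frac{y\nu}2+\beta\max\Big\{0,\ \ln\lambda-\frac{y\nu}2\Big\}.
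\end{align*}

\begin{lemma}\label{lem:criterion}
Let $\Delta\ge3$ and suppose that $\sup_{x\ge1}\inf_{\lambda\ge1}\Phi(x,\lambda)<0$. Then, with probability $1-e^{-\Omega(n)}$, every set $S$ with $(1-\beta)n/2\le|S|\le n/2$ satisfies $\cut(S)>\nu|S|$.
\end{lemma}

\begin{proof}
Let $m=\frac1n\sum_{i=1}^n\sigma_i$. Put $f(\sigma)=-\frac{\nu n}2(1-|m|)$ if $|m|\le\beta$, and $f(\sigma)=+\infty$ otherwise. If some $S$ violates the conclusion, then $\min(f+\cut)\le0$. So the failure probability is at most $\E_G[w^{\min(f+\cut)}]$.

We apply \Cref{thm:compare}. Since $f(-\sigma)=f(\sigma)$, and by continuity in $p$, it suffices to consider $\pi\propto(x,\kappa,1/x)$ with $1\le x<\infty$. For every $\lambda\ge1$ and every $\sigma$,
\[
w^{f(\sigma)}\le\exp\Big(n\Big[\frac{y\nu}2+\beta\max\Big\{0,\ \ln\lambda-\frac{y\nu}2\Big\}\Big]\Big)\prod_{i=1}^n\lambda^{-\sigma_i}.
\]
After this substitution, the maximum over $\sigma$ factorizes over the vertices. A vertex with $i$ labels $+$ and $j$ labels $-$ contributes $\max\{\lambda^{-1}w^j,\lambda w^i\}$. These contributions are independent, each with mean $A(x,\lambda)/(x+\kappa+1/x)^\Delta$. Also, $W(\pi,\pi)=B(x)/(x+\kappa+1/x)^2$. So the expression in braces in \Cref{thm:compare} is at most $n\Phi(x,\lambda)$ for every $\lambda\ge1$.
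\end{proof}

\subsection{A Finite Certificate}

The hypothesis of \Cref{lem:criterion} can be verified by evaluating $\Phi$ at a few points.

\begin{lemma}\label{lem:grid}
Let $1=x_0<\dots<x_J$, let $\lambda_0,\dots,\lambda_J\ge1$, and let $K,r_0,\dots,r_J>0$. Suppose that
\begin{enumerate}
\item[(i)] $K^2\ge\Delta(2+\kappa)/B(1)$;
\item[(ii)] $\Phi(x_j,\lambda_j)\le-r_j^2$ for $0\le j\le J$;
\item[(iii)] $r_j+r_{j+1}>K\ln(x_{j+1}/x_j)$ for $0\le j<J$;
\item[(iv)] $r_J^2>\frac\Delta2\ln\big(B(x_J)/x_J^2\big)$.
\end{enumerate}
Then $\sup_{x\ge1}\inf_{\lambda\ge1}\Phi(x,\lambda)<0$.
\end{lemma}

\begin{proof}
Write $x=e^t$ and $C=2\cosh t\ge2$. Then $B$ is the product of the two factors $C+c$ with $c=\kappa\pm\sqrt{2\theta}\in(-2,4)$. For each factor,
\[
\frac{d^2}{dt^2}\ln(C+c)=\frac{4+cC}{(C+c)^2}\le\frac2{2+c},
\]
because $2(C+c)^2-(2+c)(4+cC)=(C-2)(2C+4+2c-c^2)\ge0$. By (i), the second derivative of $\frac\Delta2\ln B(e^t)$ is thus at most $2K^2$.

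The remaining part of $\Phi$ is jointly convex in $(\ln x,\ln\lambda)$, since sums and maxima of log-convex functions are log-convex. Move $(\ln x,\ln\lambda)$ linearly from the $j$-th point to the next. At fraction $\tau\in[0,1]$ of the way,
\[
\Phi\le-(1-\tau)r_j^2-\tau r_{j+1}^2+\tau(1-\tau)K^2\ln^2(x_{j+1}/x_j).
\]
The right side is negative for all $\tau\in[0,1]$, by (iii) and the inequality $(1-\tau)r_j^2+\tau r_{j+1}^2\ge\tau(1-\tau)(r_j+r_{j+1})^2$. By continuity, it is bounded away from zero.

Finally, $A(x,\lambda_J)/x^\Delta$ is non-increasing in $x$, and $B(x)\ge x^2$. So for $x\ge x_J$ we have $\Phi(x,\lambda_J)\le-r_J^2+\frac\Delta2\ln(B(x_J)/x_J^2)$, which is negative by (iv).
\end{proof}

\begin{table}[h!]
\centering\small
\begin{tabular}{|c|l|c|cccccccc|}
\hline
$\Delta$ & Parameters & $j$ & 0&1&2&3&4&5&6&7\\
\hline
 & $w=0.35$ & $x_j$ & 1&1.055&1.095&1.19&1.45&2.2&4&\\
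3 & $\kappa=0.45$ & $\lambda_j$ & 1&1&1.03&1.12&1.25&1.7&3&\\
 & $K=1.26$ & $r_j$ & 0.040&0.032&0.022&0.089&0.17&0.43&0.68&\\
\hline
 & $w=0.4$ & $x_j$ & 1&1.05&1.077&1.13&1.3&1.9&3&\\
4 & $\kappa=0.15$ & $\lambda_j$ & 1&1&1.047&1.16&1.27&2&3&\\
 & $K=1.59$ & $r_j$ & 0.051&0.033&0.014&0.066&0.19&0.44&0.68&\\
\hline
 & $w=0.48$ & $x_j$ & 1&1.035&1.054&1.09&1.28&1.9&3.8&\\
5 & $\kappa=0.28$ & $\lambda_j$ & 1&1&1.037&1.12&1.35&2&4&\\
 & $K=1.66$ & $r_j$ & 0.039&0.025&0.011&0.047&0.228&0.437&0.75&\\
\hline
 & $w=0.5$ & $x_j$ & 1&1.04&1.058&1.095&1.27&1.8&3.4&\\
6 & $\kappa=0.15$ & $\lambda_j$ & 1&1&1.056&1.16&1.49&2&4&\\
 & $K=1.89$ & $r_j$ & 0.051&0.027&0.014&0.055&0.24&0.45&0.78&\\
\hline
 & $w=0.55$ & $x_j$ & 1&1.027&1.039&1.06&1.17&1.5&2.3&4\\
7 & $\kappa=0.2$ & $\lambda_j$ & 1&1&1.04&1.1&1.35&1.7&3&5\\
 & $K=1.98$ & $r_j$ & 0.036&0.018&0.009&0.033&0.17&0.35&0.60&0.83\\
\hline
 & $w=0.55$ & $x_j$ & 1&1.03&1.046&1.075&1.2&1.55&2.3&4\\
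8 & $\kappa=0.13$ & $\lambda_j$ & 1&1&1.062&1.16&1.46&1.8&3&5\\
 & $K=2.17$ & $r_j$ & 0.049&0.025&0.013&0.050&0.20&0.39&0.62&0.85\\
\hline
\end{tabular}
\caption{Certificates for \Cref{lem:grid}, with $\nu=\nu_\Delta$ and $\beta=1/4$. All entries are exact decimals.}
\label{tab:cert}
\end{table}

\begin{proof}[Proof of \Cref{thm:main}]
Take $\nu=\nu_\Delta$ and $\beta=1/4$. Direct substitution shows that the data in \Cref{tab:cert} satisfy (i)--(iv), and six decimal places suffice for the check. The values of $\Phi$ closest to zero occur at $j=2$. For $\Delta=3,\dots,8$, they are approximately
\[
-0.000509,\quad-0.000237,\quad-0.000153,\quad-0.000217,\quad-0.000096,\quad-0.000197 .
\]
For example, when $\Delta=4$ we have $A(1.077,1.047)\approx9.356519$, $B(1.077)\approx3.446202$ and $y\nu/2\approx0.238236$. By \Cref{lem:criterion,lem:grid}, a.a.s.\ $\cut(S)>\nu|S|$ whenever $3n/8\le|S|\le n/2$.

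In all six cases, $11\nu<5(\Delta-2)$. The values of $\varphi(3/8)$ are below $-0.009$, $-0.02$, $-0.07$, $-0.09$, $-0.13$, $-0.15$ respectively. So \Cref{lem:small} covers the remaining sets.
\end{proof}

\section{Large Degrees: Proof of \Cref{thm:large}}

The following deterministic lemma uses the single-vertex moves of~\cite{Man26}.

\begin{lemma}\label{lem:bisect}
Let $G$ be a simple $\Delta$-regular graph on an even number $n$ of vertices, and let $\rho$ be its second largest adjacency eigenvalue. If $\iota(G)<\Delta-2\rho$, then $\iota(G)=2\bw(G)/n$.
\end{lemma}

\begin{proof}
Suppose that $\iota=\iota(G)$ is attained by a set $S$ with $|S|=\alpha n<n/2$. Let $d(v)$ be the number of neighbors in $S$ of a vertex $v\in\oS$. Since $|S\cup\{v\}|\le n/2$, we have $\cut(S)+\Delta-2d(v)\ge\iota(|S|+1)$, that is, $2d(v)\le\Delta-\iota$. Summing over $v\in\oS$ gives $2\iota\alpha\le(1-\alpha)(\Delta-\iota)$, or equivalently
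\[
2\iota\le(1-\alpha)(\Delta+\iota).
\]
The standard spectral bound $\cut(S)\ge(\Delta-\rho)|S||\oS|/n$ gives $\iota\ge(1-\alpha)(\Delta-\rho)$. Together these imply $\iota\ge\Delta-2\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:large}]
Averaging over all bisections gives $\iota(G)\le\frac\Delta2\cdot\frac n{n-1}$. By Friedman's theorem~\cite{Fri08}, for every $\eta>0$ we have $\rho\le2\sqrt{\Delta-1}+\eta$ a.a.s. If $\Delta\ge63$, then $\Delta/2<\Delta-4\sqrt{\Delta-1}$, so \Cref{lem:bisect} applies a.a.s.

Dembo, Montanari and Sen~\cite{DMS17} proved that, for every $\eps>0$ and all sufficiently large fixed $\Delta$, a.a.s.
\[
\Big|\frac{\bw(G)}n-\Big(\frac\Delta4-\frac{P_*}2\sqrt\Delta\Big)\Big|\le\eps\sqrt\Delta .
\]
This gives the second claim.
\end{proof}

\section{Conclusion and Research Direction}

We have shown that interpolation can bound minimum cuts despite the lack of convexity. We have not determined the limit of $\iota(G)$ for any fixed degree, nor shown that the limit exists.

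At $x=\lambda=1$, the function $\ln A-\frac\Delta2\ln B$ is the M\'ezard--Parisi functional behind the last column of \Cref{tab:compare}. The remaining gap arises because the supremum in \Cref{lem:criterion} is attained at a biased point $x>1$. There, vertices with equally many labels $+$ and $-$ restore the balance at no cost. We do not know whether this is an artifact of the method. If optimal bisections exploit their indifferent vertices in the same way, the conjecture of~\cite{ZB10} could fail by a small margin. It would also be interesting to extend the identity $\iota(G)=2\bw(G)/n$ to every $\Delta\ge3$.

\end{document}
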